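# The sharp depth dependence of global guarantees for deep generative priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hand and Voroninski showed that compressed sensing with a Gaussian ReLU generator has a benign least-squares landscape. For latent dimension $k$ and depth $d$, their theorem and its successors need at least of order $kd^{64}$ measurements. We show that $O(kd^4\log d)$ measurements and layer widths of order $kd^5\log d$ suffice. No expansion is needed, and neither bound involves the ambient dimension. We also show that both bounds are optimal up to absolute constants: just below either threshold there are $d^{\Omega(k)}$ spurious local minima.

## 1. Setting and results

Let $k,d\ge2$, $n_0=k$ and $n_{d+1}=m$. For $i\le d$, let $W_i\in\mathbb R^{n_i\times n_{i-1}}$ have i.i.d. $\mathcal N(0,2/n_i)$ entries. Let the measurement matrix $A=W_{d+1}\in\mathbb R^{m\times n_d}$ have i.i.d. $\mathcal N(0,1/m)$ entries. All these matrices are independent. Put
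$$G_0(x)=x,\qquad G_i=\operatorname{relu}(W_iG_{i-1})\quad(i\le d),\qquad F=G_{d+1}=AG_d .$$
For a true latent code $y\neq0$, the empirical risk is
$$f_y(x)=\tfrac12\|F(x)-F(y)\|^2 .$$
This is the objective of [1] multiplied by $2^d$. We write $f_y'(x;w)$ for its one-sided directional derivative. As in [1], let
$$g(\theta)=\arccos\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},\qquad \rho_d=\cos g^{\circ d}(\pi).$$
This $\rho_d$ satisfies the same recursion as the constant $\rho_d$ of [1], so the two coincide. Throughout, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are positive and absolute.

### Previous results

Hand and Voroninski [1] fix $\epsilon\lesssim d^{-32}$. They assume $n_i\ge C_\epsilon n_{i-1}\log n_{i-1}$ and $m\ge C_\epsilon dk\log(n_1\cdots n_d)$, where $C_\epsilon$ is polynomial in $1/\epsilon$. They prove that $f_y$ has a descent direction outside two balls, around $y$ and $-\rho_dy$, of radii $O(d^3\epsilon^{1/4})\|y\|$ and $O(d^{13}\epsilon^{1/4})\|y\|$. The main later improvements are the following.

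- Huang, Hand, Heckel and Voroninski [2] removed the ball around $y$ and proved convergence of a gradient scheme, for $\epsilon\lesssim d^{-90}$.
- Daskalakis, Rohatgi and Zampetakis [3] weakened the expansion condition to $n_i\ge C\epsilon^{-2}\log(1/\epsilon)\,n_{i-1}$.
- Cocola [4] removed expansion for independent layers. He assumes $n_i\ge C_\epsilon k\log\prod_{j<i}(en_j/k)$ and $m\ge C_\epsilon k\log\prod_{j\le d}(en_j/k)$, with $\epsilon\lesssim d^{-90}$.

All of these require $A$ to be an $\epsilon$-isometry on $k$-dimensional subspaces, which forces $m\gtrsim k/\epsilon^2\gtrsim kd^{64}$. Their bounds on $m$ also grow with the widths. A different algorithm, due to Joshi, Li, Plan and Yılmaz [5], needs $m\gtrsim2^dk$ up to logarithms.

The known lower bounds [6, 7] are information-theoretic and concern worst-case generators. I know of no earlier lower bound in $d$ for the landscape of a random generator.

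### New results

**Theorem 1.** Let $0<\delta\le1$ and $\Lambda\ge\log(2d/\delta)$. Suppose that
$$k\Lambda\sum_{i=1}^{d+1}\frac{i^4}{n_i}\le c\,\delta^4 .\tag{1}$$
With probability at least $1-e^{-k\Lambda}$, all of the following hold.

(i) For every $y\ne0$ and every $x\notin\{0,y\}$ with $\|x+\rho_dy\|>\delta\|y\|$, there is a unit vector $w$ with
$$f_y'(x;w)\le-c\,\delta^2d^{-3}\|x-y\| .$$
The inner product of $w$ with every Clarke subgradient at $x$ satisfies the same bound.

(ii) $f_y'(0;w)\le-\|y\|/4$ for every $y$ and every unit vector $w$.

(iii) The excluded ball cannot be dropped: for some $y\neq0$ it contains a strict local minimizer of $f_y$.

**Theorem 2.** Let $d\ge C$ and $V=\sum_{i=1}^{d+1}1/n_i$. Suppose that
$$\sum_{i=1}^{d+1}\sqrt{\frac{k\log d}{n_i}}\le c,\qquad \sum_{d/2\le i\le d+1}\frac1{n_i}\ge\frac V2,\qquad V\,kd^4\log d\ge C .\tag{2}$$
Fix $y\ne0$. With probability at least $1-d^{-ck}$, the function $f_y$ has at least $d^{ck}$ local minimizers $x$ with $f_y(x)>0$ and $\angle(x,y)\in[\pi/4,3\pi/4]$.

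Fix $\delta=1/10$, say, so that these minimizers lie outside the excluded ball. For large $d$, the two theorems give the following thresholds.

- **Sufficiency.** The landscape is benign if $m\ge Ckd^4\log d$ and $n_1,\dots,n_d\ge Ckd^5\log d$.
- **Measurements.** For any such widths, however large, it is not benign if $Ck\log d\le m\le ckd^4\log d$.
- **Width.** For equal widths $n$ and any $m\ge Ck\log d$, it is not benign if $Ckd^2\log d\le n\le ckd^5\log d$.

For fixed depth, Theorem 1 needs only $m=O(k)$ measurements, with no logarithmic factor.

As in [4], and unlike the statement in [1], we assume that different layers are independent. We do not claim that the power of $\delta$ in (1) is optimal. Theorem 2 does not treat sizes so small that the first condition in (2) fails.

The proof of Theorem 1 follows a single scalar through the network, the angular part of the gradient. To first order its errors form a martingale, and they shrink with the angle between the two hidden vectors. The proof of Theorem 2 shows that fluctuations of the output angle create wells of angular width about $1/d$. Layerwise martingales and the counting of changed ReLU gates have been used for other questions about random networks [8, 9, 10]. In particular, [10] uses chaining and Sudakov minoration to determine Lipschitz constants.

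## 2. Preliminaries

Write $\hat x=x/\|x\|$. The words "subgaussian" and "subexponential" always mean that the corresponding norm is $O(1)$. We use standard facts on nets, Bernstein's inequality and Gaussian concentration [11].

### Jacobians

Let $z_i(x)=W_iG_{i-1}(x)$, with entries $z_{ij}(x)$. Diagonal $0/1$ *gate* matrices $D_1,\dots,D_d$ are *compatible* with $x$ if $(D_i)_{jj}=1$ whenever $z_{ij}(x)>0$ and $(D_i)_{jj}=0$ whenever $z_{ij}(x)<0$. The *standard* gates of $x$ are $1\{z_{ij}(x)>0\}$. Let $\mathcal J(x)$ be the set of products $AD_dW_d\cdots D_1W_1$ with compatible gates.

The set $\mathcal J(x)$ is invariant under positive scaling of $x$. We have $Jx=F(x)$ for $J\in\mathcal J(x)$, and $\mathcal J(x')\subseteq\mathcal J(x)$ for $x'$ near $x$. Hence each directional derivative $F'(x;w)$ equals $Jw$ for some $J\in\mathcal J(x)$. The Clarke subdifferential of $f_y$ at $x$ lies in the convex hull of the vectors
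$$\nabla_J=J^\top(F(x)-F(y)),\qquad J\in\mathcal J(x).$$
So for Theorem 1(i) it suffices to bound $\langle\nabla_J,w\rangle$ for all $J\in\mathcal J(x)$.

### The angle map

**Lemma 1.** On $[0,\pi]$ we have $g(\theta)\asymp\theta$ and $g\le\pi/2$. The function $\kappa(\theta)=1/g(\theta)-1/\theta$ is Lipschitz, with $\kappa\ge\kappa(0)=1/(3\pi)$. The map $\cos\theta\mapsto\cos g(\theta)$ is increasing and 1-Lipschitz. Finally,
$$1/\pi\le\rho_d\le\cos g^{\circ d}(\theta)\le\rho_d+(\pi-\theta)^2/2 .$$

*Proof.* Differentiating the definition gives
$$1-\cos g(\theta)=\int_0^\theta(1-t/\pi)\sin t\,dt .$$
Thus $\cos\theta\mapsto\cos g(\theta)$ has derivative $1-\theta/\pi$. Moreover $\sin^2(g/2)$ is $\theta^2$ times a positive smooth function, and it is at most $1/2$. So $g$ is smooth, $g\asymp\theta$, and $g(\theta)=\theta-\theta^2/(3\pi)+O(\theta^3)$. Hence $\kappa$ is smooth and $\kappa(0)=1/(3\pi)$.

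With $\lambda=(1+t/3\pi)^{-1}$, concavity of the sine and Bernoulli's inequality give
$$\frac{d}{dt}\big(1-\cos(\lambda t)\big)=\lambda^2\sin(\lambda t)\ge\lambda^3\sin t\ge(1-t/\pi)\sin t .$$
Therefore $g(t)\le\lambda t$, which is the inequality $\kappa\ge1/(3\pi)$ noted in [1]. The last claim follows from monotonicity, the Lipschitz bound and $\rho_2=1/\pi$. ∎

### Two martingale inequalities

Fix a filtration, a constant $K\geq 1$, and finitely many weights $\omega_t>0$. Put $U=\sum\omega_t^2$ and $\omega_*=\max\omega_t$. Call an adapted sequence $(\eta_t)$ *admissible* if $\mathbb E_{t-1}\eta_t=0$ and $\mathbb E_{t-1}e^{|\eta_t|/K}\le2$. The constants in the next lemma depend only on $K$, which is absolute in our applications.

**Lemma 2.**

(a) Let $\eta$ be admissible, $0<\tau\le1$, $h>0$ and $\omega_*\sqrt{h/U}\le c\tau^3$. Outside an event of probability $2e^{-h}$, the following implication holds. If $\mathbb E_{t-1}\eta_t^2\le2K^2\tau^2$ for all $t$, then all partial sums of $\sum\omega_t\eta_t$ are $O(\tau\sqrt{hU})$. For $\tau=1$ the variance condition is automatic.

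(b) Let $\eta^1,\dots,\eta^p$ be admissible, with $p\ge4$, $h=\log p$ and $\omega_*\sqrt{h/U}\le c$. Let $I$ be a fixed set of times with $\sum_{t\in I}\omega_t^2\ge U/2$. Outside an event of probability $Cp^{-c}$, the following implication holds. If $\mathbb E_{t-1}(\eta_t^j-\eta_t^l)^2\ge1/K$ for all $t\in I$ and $j\ne l$, then
$$\max_j\sum_t\omega_t\eta^j_t\ge c\sqrt{hU}.$$

*Proof.* (a) Replace $\eta_t$ by $0$ whenever its conditional variance is too large. Taylor's formula then gives $\mathbb E_{t-1}e^{b\eta_t}\le\exp(K^2\tau^2b^2+C|b|^3)$ for $|b|\le c$. Take $\beta=\tau^{-1}\sqrt{h/U}$, so that $\beta\omega_*\le c\tau^2$. The processes
$$\exp\Big(\pm\beta\sum_{s\le t}\omega_s\eta_s-C\tau^2\beta^2\sum_{s\le t}\omega_s^2\Big)$$
are supermartingales, and the maximal inequality gives the claim.

(b) We use a soft maximum, as in Chatterjee's proof of the Sudakov–Fernique inequality [12]. Let $X^j_t$ be the partial sums. By (a) and a union bound, outside probability $2/p$ we have $|X_t^j|\le C_*\sqrt{hU}$ for all $j$ and $t$. Put
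$$\beta=\frac{\sqrt{h/U}}{4C_*},\qquad Z_t=\frac1p\sum_je^{\beta X^j_t}.$$
At time $t$, let $\langle\cdot\rangle$ denote the average over $j$ with probabilities $P_j\propto e^{\beta X_{t-1}^j}$. On the event above, $\max_jP_j\le p^{-1/2}\le1/2$.

Call $t$ *good* if $t\in I$, $\max_jP_j\le1/2$, and the variance hypothesis holds at time $t$. This condition is predictable. Let $\lambda=1/(32K^3)$ and $\Gamma(b)=\mathbb E_{t-1}\langle e^{b\eta_t}\rangle^{-\lambda}$. Then $\Gamma(0)=1$, $\Gamma'(0)=0$, and
$$\Gamma''(0)=\lambda^2\,\mathbb E_{t-1}\langle\eta_t\rangle^2-\frac\lambda2\sum_{j,l}P_jP_l\,\mathbb E_{t-1}(\eta^j_t-\eta^l_t)^2\le\frac\lambda K\Big(\frac1{16}-\frac{1_{t\text{ good}}}4\Big).$$

Also $|\Gamma'''(b)|\le C$ for $|b|\le c$. Indeed, the third derivative is the expectation of a sum of products of factors $\langle\eta_t^re^{b\eta_t}\rangle$ with $r\le3$ and $\langle e^{b\eta_t}\rangle^{-s}$ with $0<s\le4$. By Jensen's inequality, the latter is at most $\langle e^{-sb\eta_t}\rangle$, and every factor has bounded fourth moment. Hölder's inequality gives the bound.

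Consequently, for $0\le b\le c$,
$$\Gamma(b)\le\exp\Big(\frac{\lambda b^2}K\Big(\frac1{24}-\frac{1_{t\text{ good}}}8\Big)\Big).$$
Since $Z_t/Z_{t-1}=\langle e^{\beta\omega_t\eta_t}\rangle$, the terminal value $Z$ satisfies
$$\mathbb E\Big[Z^{-\lambda}\exp\Big(\frac{\lambda\beta^2}K\sum_t\omega_t^2\Big(\frac{1_{t\text{ good}}}8-\frac1{24}\Big)\Big)\Big]\le1 .$$
If every $t\in I$ is good, the exponent is at least $\lambda\beta^2U/(48K)$. By Markov's inequality, outside probability $e^{-\lambda\beta^2U/(96K)}=p^{-c}$, this forces $\log Z\ge\beta^2U/(96K)$. Finally, $\beta\max_jX^j\ge\log Z$. ∎

## 3. Estimates at fixed points

From now on $H\ge k$ is a parameter, and
$$\varepsilon_i=\sqrt{H/n_i},\qquad\bar\varepsilon=\sum_{i=1}^{d+1}\varepsilon_i .$$
We always assume that $\bar\varepsilon$ is below a small absolute constant. For $i\le d$ put $g_i=g$, $\kappa_i=\kappa$ and $\mu_i(\theta)=1-\theta/\pi$. For the linear layer put $g_{d+1}(\theta)=\theta$, $\kappa_{d+1}=0$ and $\mu_{d+1}=1$. The scalar we follow is
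$$q(a,b,u)=\langle u,b\rangle-\frac{\langle u,a\rangle\langle a,b\rangle}{\|a\|^2}.$$

**Lemma 3 (one layer).** Fix $i$ and write $\varepsilon=\varepsilon_i$. Fix nonzero $a,b,u\in\mathbb R^{n_{i-1}}$ with $\theta=\angle(a,b)>0$, and a set $S$ of at most $11k$ rows. If $i=d+1$, assume $\theta\le2$ and $S=\emptyset$.

Let $a',b'$ be the images of $a,b$ under layer $i$. Let $u'=DW_iu$, where $D$ has diagonal $1\{W_ia>0\}$ with the entries in $S$ flipped; if $i=d+1$, take $D=I$. With probability at least $1-Ce^{-H}$:

(a) The ratios $\|a'\|/\|a\|$, $\|b'\|/\|b\|$ and $\|u'\|/\|u\|$ are $1+O(\varepsilon)$, and $\|(W_iu)_S\|\le C\varepsilon\|u\|$.

(b) $\angle(a',b')=g_i(\theta)\,(1+\xi+O(\varepsilon^2))$, with $\xi=O(\varepsilon)$.

(c) $q(a',b',u')=\mu_i(\theta)\,q(a,b,u)+\theta\|b\|\|u\|\,(\zeta+O(\varepsilon^2))$.

Here each of $\xi$ and $\zeta$ is the average, over the rows of $W_i$, of a centered subexponential function of the row.

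*Proof.* We may take $a,b,u$ to be unit vectors. Let $N$ be a row rescaled to be standard Gaussian, and let $\mathsf P$ denote the average over rows. For $i\le d$ put
$$\alpha=\sqrt2\operatorname{relu}(N\cdot a),\qquad\beta=\sqrt2\operatorname{relu}(N\cdot b),\qquad\upsilon=\sqrt2\,1\{N\cdot a>0\}\,N\cdot u .$$
For $i=d+1$ use $N\cdot a$, $N\cdot b$ and $N\cdot u$ instead. All three have second moment 1. For $i\le d$, the standard Gaussian integrals (the matrix $Q_{a,b}$ of [1]) give
$$\mathbb E\alpha\beta=\cos g(\theta),\qquad\mathbb E\upsilon\alpha=\langle u,a\rangle,\qquad\mathbb E\upsilon\beta=\Big(1-\frac\theta\pi\Big)\langle u,b\rangle+\frac{\sin\theta}\pi\langle u,a\rangle .$$
So in every layer
$$\mathbb E\upsilon\beta-\mathbb E\upsilon\alpha\;\mathbb E\alpha\beta=\mu_i(\theta)\,q(a,b,u).\tag{3}$$

Put $h=2\sin(g_i(\theta)/2)\asymp\theta$ and $\gamma=(\beta-\alpha)/h$. Then $\mathbb E\gamma^2=1$, and $\gamma$ is subgaussian because $|\beta-\alpha|\le\sqrt2|N\cdot(a-b)|$. By Bernstein's inequality, two things hold with probability $1-Ce^{-H}$:

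- The row average of each product of two of $\alpha,\beta,\gamma,\upsilon$ is within $O(\varepsilon)$ of its mean.
- The sum of $\alpha^2+\gamma^2+(N\cdot u)^2$ over $S$ is $O(H)$.

By the second fact, flipping the gates in $S$ changes $\mathsf P\upsilon^2$, $\mathsf P\upsilon\alpha$ and $\mathsf P\upsilon\gamma$ by $O(\varepsilon^2)$. Part (a) follows.

Since $q$ is linear in $b$ and vanishes at $b=a$,
$$q(a',b',u')=h\Big(\mathsf P\upsilon\gamma-\frac{\mathsf P\upsilon\alpha\;\mathsf P\alpha\gamma}{\mathsf P\alpha^2}+O(\varepsilon^2)\Big).$$
Expand to first order around the means. The constant term is (3), the linear term defines $\theta\zeta$, and the remainder is $O(\theta\varepsilon^2)$. This is (c).

For (b), note that $\|b'\|^2-\|a'\|^2=h\,\mathsf P[\gamma(\alpha+\beta)]$ has mean zero, so it is $O(h\varepsilon)$. Hence
$$\|\hat a'-\hat b'\|^2=\frac{\|a'-b'\|^2-(\|a'\|-\|b'\|)^2}{\|a'\|\|b'\|}=h^2\,\frac{\mathsf P\gamma^2+O(\varepsilon^2)}{\sqrt{\mathsf P\alpha^2\,\mathsf P\beta^2}} .$$
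Taking square roots and converting the chord to an angle gives (b), with $\xi=\mathsf P\varphi$ and
$$\varphi=\frac{2\tan(g_i(\theta)/2)}{g_i(\theta)}\Big(\frac{\gamma^2}2-\frac{\alpha^2}4-\frac{\beta^2}4\Big).\tag{4}$$
∎

For distinct unit vectors $x,y$, put $\theta_i=\angle(G_i(x),G_i(y))$ and $\psi_i=1/\theta_i$. Call the pair *regular* if the conclusions of Lemma 3 on $\|a'\|$, $\|b'\|$ and $\angle(a',b')$ hold at every layer, with $a=G_{i-1}(x)$ and $b=G_{i-1}(y)$. Conditioning layer by layer shows that a fixed pair is regular outside probability $Cde^{-H}$. The requirement $\theta_d\le2$ holds because $g\le\pi/2$.

For a regular pair,
$$\psi_i=\big(\psi_{i-1}+\kappa_i(\theta_{i-1})\big)\big(1-\xi_i+O(\varepsilon_i^2)\big).\tag{5}$$
Unrolling gives $\psi_i=(1+O(\bar\varepsilon))\big(\psi_0+\sum_{j\le i}\kappa_j(\theta_{j-1})\big)$. By Lemma 1 this is comparable to $\psi_0+i$. Therefore $\kappa(\theta_{j-1})=1/(3\pi)+O(1/j)$, and we obtain
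$$\psi_i\asymp\psi_0+i,\qquad\psi_i=(1+O(\bar\varepsilon))\Big(\psi_0+\frac i{3\pi}\Big)+O(\log(i+2)).\tag{6}$$
These estimates use regularity only through layer $i$. The 1-Lipschitz property in Lemma 1 also gives
$$\langle F(x),F(y)\rangle=\cos g^{\circ d}(\theta_0)+O(\bar\varepsilon).\tag{7}$$
For $x=y$, (7) is just the norm estimate.

## 4. From nets to all points

The Jacobian is discontinuous, and a union bound over all linear regions would introduce the factor $\log\prod n_i$. We instead approximate all Jacobians by a family whose size does not depend on the widths.

Let $M\ge(2d)^{C_0}$, where $C_0$ is a large absolute constant. Fix an $M^{-6}$-net $\mathcal N_M$ of the unit sphere with $|\mathcal N_M|\le M^{7k}$. Call a layer $i\le d$ *$M$-narrow* if $n_i\le kM$.

An *$M$-template* is a pair $T=(x',S)$, where $x'\in\mathcal N_M$ and $S$ is a set of at most $11k$ neurons in $M$-narrow layers. The number of $M$-templates is at most $M^{7k}(edM/11)^{11k}\le M^{29k}$. Let $D_i[T]$ be the standard gates of $x'$ with those in $S$ flipped, and put
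$$J[T]=AD_d[T]W_d\cdots D_1[T]W_1 .$$

**Lemma 4.** Suppose $H\ge100k\log M$. With probability at least $1-M^{-k}$, the following holds for every unit vector $x$, every $x'\in\mathcal N_M$ with $\|x-x'\|\le2M^{-6}$, and every $J\in\mathcal J(x)$. We have $\|F(x)-F(x')\|\le M^{-4}$, and some $M$-template $T=(x',S)$ satisfies $\|J-J[T]\|\le M^{-1/10}$.

*Proof.* Put $p=1000k$ and $M_\ell=2^\ell M$. Given $x$ and $x'$, let $x_0=x'$. For $\ell\ge1$, let $x_\ell$ be a point of $\mathcal N_{M_\ell}$ nearest to $x$.

*Step 0: moments.* Let $Y_1,\dots,Y_n$ be independent and subgaussian. Suppose $Z=n^{-1}\sum Y_j^2$ has mean at most $1+s$. For $p\le cn$,
$$\mathbb EZ^{p/2}\le\mathbb Ee^{p(Z-1)/2}\le\exp(ps/2+Cp^2/n).$$
Conditionally on earlier layers, this applies to the factor by which the squared length changes in each of the following operations:

- $u\mapsto D_i[T]W_iu$, with $s=22k/n_i$;
- $a-b\mapsto\operatorname{relu}(W_ia)-\operatorname{relu}(W_ib)$, with $s=0$, since $\cos g(\theta)\ge\cos\theta$;
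- $u\mapsto Au$ and $u\mapsto W_iu/\sqrt2$, with $s=0$.

Since $\sum_ik/n_i\le\bar\varepsilon^2$, any succession of such operations through distinct layers multiplies the $L^p$ norm of the length by at most $C$.

*Step 1: preactivations.* There are at most $M_\ell^{15k}$ possible pairs $(x_\ell,x_{\ell+1})$, each at distance at most $3M_\ell^{-6}$. For each pair and each $i\le d+1$, Step 0 and Markov's inequality give
$$\mathbb P\big(\|z_i(x_\ell)-z_i(x_{\ell+1})\|>M_\ell^{-4}/2\big)\le(CM_\ell^{-2})^p .$$
Take a union bound and sum along the chain. Outside probability $M^{-2k}$, we obtain
$$\|z_i(x)-z_i(x_\ell)\|\le M_\ell^{-4}\qquad\text{for all }x,x',i,\ell.\tag{8}$$
This proves the claim about $F$. Together with Lemma 3(a) on $\mathcal N_M$, it also gives $\|G_i(x)\|\ge1/2$ for all $i$ and all unit $x$, outside a further probability $M^{-2k}$.

*Step 2: few gates change.* Give each neuron of layer $i\le d$ the weight $\omega_i=\min(1,kM_\ell/n_i)$. The total weight is at most $dkM_\ell$. For fixed $v\in\mathcal N_{M_\ell}$, call neuron $(i,j)$ *small* if
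$$\|G_{i-1}(v)\|\ge1/2\quad\text{and}\quad|z_{ij}(v)|\le M_\ell^{-3}n_i^{-1/2}.$$
Conditionally on all previous rows, this has probability at most $2M_\ell^{-3}$.

Let $B$ be the total weight of the small neurons. Since $M_\ell^{\omega}-1\le\omega M_\ell$ for $0\le\omega\le1$,
$$\mathbb EM_\ell^B\le\exp(2dk/M_\ell)\le e^k .$$
By Markov's inequality, outside probability $M^{-2k}$ we have $B\le10k$ for every $\ell$ and $v$.

Let $(D_i)$ be the gates defining $J$. Suppose that one of them differs from the standard gate of $x_\ell$ at a neuron which is not small for $x_\ell$. Then $|z_{ij}(x)-z_{ij}(x_\ell)|>M_\ell^{-3}n_i^{-1/2}$. By (8), layer $i$ has at most $n_iM_\ell^{-2}$ such neurons, so their total weight over all layers is at most $k$. Thus the differing gates have total weight at most $11k$.

Let $S_\ell$ be the set of differing gates in the $M_\ell$-narrow layers. Then $T_\ell=(x_\ell,S_\ell)$ is an $M_\ell$-template. In narrow layers, $D_i[T_\ell]=D_i$. In every other layer the two differ in at most $11n_i/M_\ell$ entries. In particular, $J[T_\ell]=J$ for large $\ell$.

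*Step 3: chaining the templates.* Fix an $M_\ell$-template $T$ and an $M_{\ell+1}$-template $T'$. Then $J[T']-J[T]=\sum_{i\le d}R_i$, where
$$R_i=A\Big(\prod_{j>i}D_j[T']W_j\Big)\big(D_i[T']-D_i[T]\big)W_i\Big(\prod_{j<i}D_j[T]W_j\Big)$$
and the products are in decreasing order of $j$.

Suppose $n_i>kM_\ell$. Let $\mathcal B_i$ be the event that $D_i[T]$ and $D_i[T']$ differ in at most $s=22n_i/M_\ell$ entries. For a standard Gaussian $N\in\mathbb R^{n_i}$, the function $\max_{|S|\le s}\|N_S\|$ is 1-Lipschitz. It is at most $s^{1/4}\|N\|_4$, so its mean is at most $(3sn_i)^{1/4}$. By Gaussian concentration, its $L^p$ norm is at most
$$(3sn_i)^{1/4}+C\sqrt p\le C\sqrt{n_i}\,M_\ell^{-1/4}.$$

Use this bound in layer $i$ and Step 0 in the other layers. For a fixed unit vector $v$, the $L^p$ norm of $1_{\mathcal B_i}\|R_iv\|$ is then at most $CM_\ell^{-1/4}$. So this variable exceeds $M_\ell^{-1/8}$ with probability at most $M_\ell^{-100k}$.

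Take a union bound over $\ell$, over $i$, over the at most $M_\ell^{60k}$ pairs $(T,T')$, and over $v$ in a $\frac12$-net of size $5^k$. Outside probability $M^{-2k}$, we always have $1_{\mathcal B_i}\|R_i\|\le2M_\ell^{-1/8}$.

For the pair $(T_\ell,T_{\ell+1})$, Step 2 shows that $R_i=0$ in the $M_\ell$-narrow layers and that $\mathcal B_i$ holds in the others. Therefore
$$\|J-J[T_0]\|\le2d\sum_{\ell\geq0} M_\ell^{-1/8}\le M^{-1/10}.$$
∎

## 5. Proof of Theorem 1

Let $C_1\ge C_0$ be a large constant, and put
$$M_1=e^{C_1\Lambda},\qquad M_2=M_1^{100},\qquad H=100k\log M_2,\qquad E=\Big(\sum_ii^4\varepsilon_i^2\Big)^{1/2}.$$
By (1), we may assume that $E/\delta^2$ is below any prescribed absolute constant. By Cauchy–Schwarz,
$$\bar\varepsilon\le\sum_i i\varepsilon_i\le2E .$$

We apply Lemma 4 with both $M_1$ and $M_2$. Below we also use estimates at fixed points for at most $M_2^{40k}$ choices of templates and vectors. Each fails with probability at most $Cde^{-H}$. The total failure probability is therefore at most $CM_1^{-k}\le e^{-k\Lambda}$.

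### Step 1: norms and Jacobians

Fix an $M_1$-template $T=(x',S)$, let $T^0=(x',\emptyset)$, and fix a unit vector $v$. Let $u_i$ and $u_i^0$ be the images of $v$ after $i$ layers with the gates of $T$ and $T^0$. For $i\le d$,
$$u_i-u_i^0=D_i[T^0]W_i(u_{i-1}-u_{i-1}^0)+(D_i[T]-D_i[T^0])W_iu_{i-1}.$$
Lemma 3(a) gives $\|u_i\|=1+O(\bar\varepsilon)$ and, in every layer,
$$\|u_i-u_i^0\|\le(1+C\varepsilon_i)\|u_{i-1}-u^0_{i-1}\|+C\varepsilon_i .$$
Let $v$ range over a $\frac14$-net. It follows that $J[T]$ has singular values $1+O(\bar\varepsilon)$ and that $\|J[T]-J[T^0]\|=O(\bar\varepsilon)$.

Two unit vectors at angle at most $M_1^{-6}$ lie within $2M_1^{-6}$ of a common net point. So Lemma 4 gives statement (A) below. Combining Lemma 4 with (7) on the net gives statement (B).

**(A)** For $x\ne0$, every $J\in\mathcal J(x)$ has singular values in $[0.9,1.1]$. In particular, $F$ is $1.1$-Lipschitz. If $\angle(x,z)\le M_1^{-6}$, then $\|J-J'\|\le0.1$ for all $J\in\mathcal J(x)$ and $J'\in\mathcal J(z)$.

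**(B)** For all unit vectors $x,y$,
$$|\langle F(x),F(y)\rangle-\cos g^{\circ d}(\angle(x,y))|\le\delta/100 .$$

Since $f_y'(0;w)=-\langle F(w),F(y)\rangle$, part (ii) follows from (B) and Lemma 1.

### Step 2: the angular derivative

For unit vectors $x,y$ at angle $\theta\in(0,\pi)$, define the unit tangent vector $v(x,y)=(y-x\cos\theta)/\sin\theta$. We claim the following.

**(C)** If $M_1^{-6}\le\theta\le\pi-\delta/4$, then for all $J\in\mathcal J(x)$,
$$q\big(F(x),F(y),Jv(x,y)\big)\ge c\,\delta^2d^{-3}\theta .$$

First fix an $M_2$-template $T=(x',S)$ and a point $y'\in\mathcal N_{M_2}$ with $0<\theta_0=\angle(x',y')\le\pi-\delta/8$. Let $u_i$ be the image of $v(x',y')$ after $i$ layers with the gates of $T$. Put
$$q_i=q(G_i(x'),G_i(y'),u_i),\qquad\Pi_i=\prod_{j=1}^i\mu_j(\theta_{j-1}).$$
Then $q_0=\sin\theta_0$. Applying Lemma 3(c) at each layer gives
$$\frac{q_{d+1}}{\Pi_{d+1}}=\sin\theta_0+\sum_{i=1}^{d+1}b_i\big(\zeta_i+O(\varepsilon_i^2)\big),\qquad b_i=\frac{\theta_{i-1}\|G_{i-1}(y')\|\,\|u_{i-1}\|}{\Pi_i}.\tag{9}$$
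The coefficient $b_i$ depends only on the layers before layer $i$.

To bound it, unroll (5) using $\kappa\ge1/(3\pi)$. For $i\le d$,
$$\psi_i\ge(1-C\bar\varepsilon)\psi_0+\frac1{3\pi}\sum_{j=1}^i\Big(1-C\sum_{l\ge j}\varepsilon_l\Big)\ge\frac56\psi_0+\frac i{3\pi}.$$
The last step uses $\sum l\varepsilon_l\le2E$ and $\psi_0\ge1/\pi$. Thus $\theta_i\le3\pi/(i+s)$, where $s=5\pi/(2\theta_0)\ge5/2$. The resulting product telescopes:
$$\Pi_i\ge\Big(1-\frac{\theta_0}\pi\Big)\prod_{j=1}^{i-1}\frac{j+s-3}{j+s}\ge c\,(\pi-\theta_0)\Big(\frac s{i+s}\Big)^3 .$$
Consequently
$$\Pi_{d+1}\ge c(\pi-\theta_0)d^{-3},\qquad b_i\le C\,i^2\frac{\theta_0}{\pi-\theta_0}.$$

Reveal the rows one at a time, and replace $b_i$ by $0$ if a conclusion of Lemma 3 failed at an earlier layer. Apply Lemma 2(a) with $\tau=1$, $h=H$, and weight $i^2/n_i$ on each row of layer $i$. Here $U=\sum i^4/n_i$, so $\sqrt{HU}=E$ and $\omega_*\sqrt{H/U}\le\bar\varepsilon$. Also $\sum i^2\varepsilon_i^2\le E^2\le E$. Hence the sum in (9) has absolute value at most
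$$\frac{CE\theta_0}{\pi-\theta_0}\le\frac12\sin\theta_0 .$$
This last inequality holds because $\sin\theta_0\asymp\theta_0(\pi-\theta_0)$ and $E/\delta^2$ is small. We conclude that $q_{d+1}\ge c\delta^2d^{-3}\theta_0$.

Now let $x,y,J$ be as in (C). Choose nearest points $x',y'\in\mathcal N_{M_2}$ and the template given by Lemma 4. Then $\theta/2\le\theta_0\le\pi-\delta/8$ and $\|v(x,y)-v(x',y')\|\le CM_1^6M_2^{-6}$. So each of the three arguments of $q$ changes by $O(M_2^{-1/10})=O(M_1^{-10})$, and hence so does $q$. Since $\theta\ge M_1^{-6}$ and $M_1\ge(2d/\delta)^{C_1}$, this change is less than half of the lower bound. This proves (C).

### Step 3: descent directions

By homogeneity, take $\|y\|=1$. Write $x=r\hat x$, $\theta=\angle(x,y)$, $a=F(\hat x)$ and $b=F(y)$. The radial derivative
$$R=\langle\nabla_J,\hat x\rangle=r\|a\|^2-\langle a,b\rangle$$
is the same for every $J\in\mathcal J(x)$.

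*Case $\theta\le M_1^{-6}$.* Take $w=(y-x)/\|y-x\|$. We have $F(y)-F(x)=\int_0^1J_t(y-x)\,dt$ with $J_t\in\mathcal J(x+t(y-x))$. By (A),
$$\langle\nabla_J,w\rangle=-\|x-y\|\int_0^1\langle Jw,J_tw\rangle\,dt\le-0.7\,\|x-y\| .$$

*Case $M_1^{-6}<\theta\le\pi-\delta/4$.* Let $v=v(\hat x,y)$. Then
$$\langle\nabla_J,v\rangle=-q(a,b,Jv)+R\,\frac{\langle Jv,a\rangle}{\|a\|^2}\le-c\delta^2d^{-3}\theta+2|R| .$$
So the unit vector $w$ proportional to $v-3\operatorname{sign}(R)\hat x$ satisfies
$$\langle\nabla_J,w\rangle\le-c\big(\delta^2d^{-3}\theta+|R|\big).$$
The identity $(r-1)\|a\|^2=R+\langle a,b-a\rangle$ gives $\|x-y\|\le|r-1|+\theta\le C(|R|+\theta)$. The required bound follows.

*Case $\theta>\pi-\delta/4$.* Here $\|\hat x+y\|\le\delta/4$, so the assumption $\|x+\rho_dy\|>\delta$ forces $|r-\rho_d|\ge3\delta/4$. Considering $r\le2$ and $r>2$ separately gives $|r-\rho_d|\ge\delta(1+r)/4$. By (B) and Lemma 1,
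$$|R-(r-\rho_d)|\le\delta(1+r)/100+\delta^2/32 .$$
Hence $|R|\ge\delta(1+r)/8\ge\delta\|x-y\|/8$, and we take $w=-\operatorname{sign}(R)\hat x$. This completes the proof of (i).

### Step 4: the exceptional ball

Choose a unit vector $x$ near which $F$ equals a single linear map $J\in\mathcal J(x)$. By (A), $J$ is injective. Let $J^+$ be its pseudoinverse, and let $\Phi(y)$ be the orthogonal projection of $J^+F(y)$ onto $x^\perp$.

The map $\Phi:S^{k-1}\to x^\perp\cong\mathbb R^{k-1}$ is continuous. It vanishes at $x$ and is a local homeomorphism there. A continuous map from $S^{k-1}$ to $\mathbb R^{k-1}$ has degree zero, so $\Phi$ has another zero $y\ne x$.

Thus $J^+F(y)=tx$ for some $t$. Since $t\|Jx\|^2=\langle F(x),F(y)\rangle>0$ by (B), we have $t>0$. Near $tx$, the risk equals $\frac12\|Jz-F(y)\|^2$, whose unique minimizer is $z=tx$. As $tx\notin\{0,y\}$, part (i) places $tx$ in the excluded ball. This proves (iii). ∎

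## 6. Proof of Theorem 2

Take $\|y\|=1$, and put $M=(2d)^{C_0}$, $H=100k\log M$ and $\sigma=\sqrt{HV}$. Let $\tau>0$ be a small absolute constant, chosen at the end, and let $L=\lceil\tau^{-2}\rceil$. The constants in Steps 1–4 do not depend on $\tau$.

By choosing the constants in the theorem in terms of $\tau$, we may assume that $d$ is large in terms of $\tau$ and that
$$\bar\varepsilon\le\tau^4,\qquad\sigma\ge\tau^{-5}d^{-2},\qquad\iota:=\bar\varepsilon+d^{-1/8}\le\tau^2 .\tag{10}$$
Since $\sigma^2=\sum\varepsilon_i^2$, we also have $\sigma\le\bar\varepsilon\le\sqrt{d+1}\,\sigma$.

**Reduction to the output angle.** For unit $x$, let $\Theta(x)=\angle(F(x),F(y))$ and $\Psi=1/\Theta$. If $0<\Theta(x)<\pi/2$, then
$$\min_{r>0}f_y(rx)=\tfrac12\|F(y)\|^2\sin^2\Theta(x)>0 .$$
So a local maximizer of $\Psi$ on the sphere, with $\Theta$ in this range, gives a spurious local minimizer of $f_y$ on its ray.

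**Test points.** Distances on the sphere are now angles. Let $\mathcal Z$ be the set of unit vectors $x$ with $\pi/4\le\angle(x,y)\le3\pi/4$. A cap of radius $\pi/6$ around a point orthogonal to $y$ contains at least $(c\sqrt d)^{k-1}\ge2d^{k/5}$ points that are $d^{-1/2}$-separated. From these we select:

- $L$ *reference points*;
- $\lceil d^{c_2k}\rceil$ disjoint groups of $p=\lceil d^{k/10}\rceil$ further points, called *centres*. Here $c_2$ is a small absolute constant.

The caps of radius $3L^2/d$ around the centres are disjoint and lie well inside $\mathcal Z$. They are at distance more than $L/d$ from the reference points. In each cap, fix a $(\tau/d)$-net of size at most $(CL^2/\tau)^k$, called its *coarse net*.

Let $\mathcal X$ consist of the reference points, the centres, the coarse nets and $\mathcal N_M\cap\mathcal Z$. Then $|\mathcal X|\le M^{8k}$. Outside probability $2M^{-k}$, the conclusion of Lemma 4 holds and all pairs of distinct points of $\mathcal X\cup\{y\}$ are regular. Call this event $\mathcal R$.

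### Step 1: the output angle is approximately a martingale

For $x\in\mathcal X$, let $\theta_i(x)$ and $\psi_i(x)$ refer to the pair $(x,y)$. Let $\varphi_{i,x}$ be the function (4) for this pair at layer $i$, and let $N_{ij}$ be the standardized $j$th row of $W_i$. Define
$$\eta_{ij}(x)=-\frac{\varphi_{i,x}(N_{ij})}{d\,g_i(\theta_{i-1}(x))},\qquad X(x)=\sum_{i=1}^{d+1}\frac1{n_i}\sum_{j=1}^{n_i}\eta_{ij}(x).$$
We set $\eta_{ij}(x)=0$ if $(x,y)$ is not regular through layer $i-1$. By (6), these sequences are admissible. The weights $1/n_i$ have $U=V$ and $\omega_*\sqrt{H/V}\le\bar\varepsilon$.

On $\mathcal R$, summing (5) gives
$$\Psi(x)=\psi_0(x)+\sum_{i=0}^{d-1}\kappa(\theta_i(x))+d\,X(x)+O(d\sigma^2).$$
For $x,x'\in\mathcal X$, let $\Delta_i=|\psi_i(x)-\psi_i(x')|$. Since $\kappa$ is Lipschitz, (6) gives
$$|\kappa(\theta_i(x))-\kappa(\theta_i(x'))|\le C\Delta_i/(i+1)^2 .$$
Then (5) gives $\Delta_i\le(1+C/i^2)\Delta_{i-1}+Ci\varepsilon_i$, and so $\Delta_i\le C(\Delta_0+i\bar\varepsilon)$. Therefore
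$$\Psi(x)-\Psi(x')=d\,\big(X(x)-X(x')\big)+O\big(\angle(x,x')+\bar\varepsilon\log d+d\sigma^2\big).$$
By (10) and the inequalities following it, whenever $\angle(x,x')\le4L^2/d$ this becomes
$$\Psi(x)-\Psi(x')=d\,\big(X(x)-X(x')+O(\tau\sigma)\big).\tag{11}$$

### Step 2: conditional variances

We claim that on $\mathcal R$ the conditional variances satisfy the following.

**(V1)** If $\angle(x,x')\le2\tau/d$, then $\eta_{ij}(x)-\eta_{ij}(x')$ has variance $O(\tau^2)$.

**(V2)** If $x_1,\dots,x_{2L}\in\mathcal X$ are $(L/d)$-separated, then $L^{-1}\sum_{l\le L}\big(\eta_{ij}(x_l)-\eta_{ij}(x_{L+l})\big)$ has variance $O(\tau^2)$.

**(V3)** If $i\ge d/2$ and $\angle(x,x')\ge d^{-1/2}$, then $\eta_{ij}(x)-\eta_{ij}(x')$ has variance at least $c$.

For $i<\sqrt d$, the conditional $L^2$ norm of $\eta_{ij}(x)$ is $O(i/d)=O(\iota)$, which suffices. Let $i\ge\sqrt d$.

Write $a(x)$ and $b$ for the unit vectors along $G_{i-1}(x)$ and $G_{i-1}(y)$. Let $e(x)$ be the unit vector along $a(x)-b$. The signs of $N\cdot a(x)$ and $N\cdot b$ differ with probability $\theta_{i-1}(x)/\pi=O(d^{-1/2})$. By Cauchy–Schwarz, this event contributes $O(d^{-1/8})$ in $L^2$ to each term of (4). Using also $g_i(\theta)=\theta(1+O(\theta))$, we get
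$$\varphi_{i,x}(N)=s(N)\big((N\cdot e(x))^2-(N\cdot b)^2\big)+O_{L^2}(\iota).$$
Here $s(N)=1\{N\cdot b>0\}$ for $i\le d$, and $s(N)=1/2$ for $i=d+1$. By (6), we also have $1/(d\,g_i(\theta_{i-1}(x)))=i/(3\pi d)+O(\iota)$.

Take coefficients $\nu_x$ with $\sum\nu_x=0$ and $\sum|\nu_x|\le2$, and put $B=\sum\nu_x\,e(x)e(x)^\top$. This matrix has trace zero, so $\mathbb E(N^\top BN)^2=2\|B\|_F^2$. The terms $(N\cdot b)^2$ cancel in the linear combination. Using the symmetry $N\mapsto-N$, we find
$$\Big\|\sum_x\nu_x\eta_{ij}(x)\Big\|_{L^2}=\frac{\chi_i\,i}{3\pi d}\,\|B\|_F+O(\iota),\tag{12}$$
where $\chi_i=1$ for $i\le d$ and $\chi_{d+1}=1/\sqrt2$.

It remains to estimate $\|B\|_F$. By (6), for distinct $x,x'\in\mathcal X$ at angle $t$,
$$\|a(x)-b\|=(1+O(\iota))\frac{3\pi}i,\qquad\|a(x)-a(x')\|=\frac{1+O(\iota)}{1/t+i/(3\pi)} .$$
Hence
$$\|e(x)-e(x')\|=\frac{it}{it+3\pi}+O(\iota).$$
For $t\le2\tau/d$ this is $O(\tau)$, and (12) proves (V1). In general it gives
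$$\langle e(x),e(x')\rangle^2=\tfrac14+O\big(1/(it)+\iota\big).$$
In the situation of (V3), it follows that $\|B\|_F^2=3/2+O(\iota)$. In the situation of (V2), since $\sum\nu_x=0$,
$$\|B\|_F^2=\sum_{x,x'}\nu_x\nu_{x'}\big(\langle e(x),e(x')\rangle^2-\tfrac14\big)=\frac3{2L}+O\Big(\frac d{iL}+\iota\Big).$$
Substituting these into (12) proves (V2) and (V3).

### Step 3: high points are isolated

Apply Lemma 2(b) to each group of centres, with $I$ the rows in the layers $i\ge d/2$. Its hypotheses follow from (V3) and the second condition in (2). Since $\log p\asymp H$, we obtain:

**(P1)** Each group contains a centre $x$ with $X(x)\ge c_1\sigma$, where $c_1>0$ is absolute.

For small enough $c_2$, the probability that $\mathcal R$ holds and (P1) fails is at most $d^{-ck}$.

Next apply Lemma 2(a) with $h=H$, using (V1) and a union bound over at most $M^{16k}$ pairs. This gives:

**(P2)** $|X(x)-X(x')|\le C\tau\sigma$ whenever $x,x'\in\mathcal X$ and $\angle(x,x')\le2\tau/d$.

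Let $\bar X$ be the average of $X$ over the reference points. Apply Lemma 2(a) with its variance parameter equal to 1 and $h=\tau^2H$. Outside probability $2e^{-\tau^2H}$, this gives $|\bar X|\le C\tau\sigma$.

The number of $L$-tuples that lie in a single coarse net is at most $d^{k/5}(CL^2/\tau)^{kL}\le M^k$. For each $(L/d)$-separated tuple, compare its average with $\bar X$, using (V2) and Lemma 2(a) with $h=H$. A union bound gives:

**(P3)** The average of $X$ over any $L$ points of one coarse net that are $(L/d)$-separated is at most $C\tau\sigma$.

### Step 4: each high point is near a local maximum

Assume $\mathcal R$ and (P1)–(P3). Let $z$ lie in one of the caps, and let $z'$ be a nearest point of $\mathcal N_M$. By Lemma 4 and (6),
$$\Theta(z)\asymp1/d,\qquad|\Psi(z)-\Psi(z')|\le Cd^2M^{-4}\le\tau d\sigma .\tag{13}$$
In particular, $\Psi$ is continuous on the caps, and $0<\Theta<\pi/2$ there.

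Let $x$ be a centre given by (P1). Suppose that $\Psi$ has no local maximizer in its cap. For each $l=1,\dots,L$, the maximum of $\Psi$ over the closed cap of radius $3lL/d$ around $x$ is then attained at a boundary point $z_l$. In particular, $\Psi(z_l)\ge\Psi(x)$.

Let $z_l'$ and $z_l''$ be points nearest to $z_l$ in $\mathcal N_M$ and in the coarse net, respectively. By (13) and (11), $X(z_l')\ge X(x)-C\tau\sigma$. Then (P1) and (P2) give
$$X(z_l'')\ge(c_1-C\tau)\sigma\qquad\text{for every }l .$$
The points $z_l$ are $(3L/d)$-separated, so the points $z_l''$ are $(L/d)$-separated. Now (P3) gives $c_1-C\tau\le C\tau$. This is false once $\tau$ is a sufficiently small absolute constant, which we now fix.

Thus every group contains a centre whose cap contains a local maximizer of $\Psi$. The caps are disjoint and lie in $\mathcal Z$. We therefore obtain at least $d^{c_2k}$ distinct spurious local minimizers of $f_y$, at angles in $[\pi/4,3\pi/4]$ from $y$. With $\tau$ fixed, the total failure probability is at most $d^{-ck}$ for an absolute $c>0$. ∎
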